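\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,float}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{set}[thm]{Setting}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\f}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ph}{\mathfrak p_{\mathfrak h}}
\newcommand{\kh}{\mathfrak k_{\mathfrak h}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\Vm}{\mathcal V_{\min}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
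\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}

\title[Discretely decomposable $(\g,K)$-modules]{Classification of discretely decomposable $(\g,K)$-modules with respect to arbitrary reductive pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the triples $(\g,\h,X)$, where $\h$ is any reductive subalgebra of a real semisimple Lie algebra $\g$ and $X$ is any irreducible $(\g,K)$-module, such that $X$ is discretely decomposable over $\h$. The answer is a list of pairs $(\g,\h)$, each with explicit quadratic equations for the associated variety of $X$. Kobayashi and Oshima treated the case of a symmetric pair and $X=A_{\f q}(\lambda)$. The proof rests on the fact that discrete decomposability is detected by a single quadratic form.
\end{abstract}

\maketitle

\section{Introduction}

The restriction of an irreducible representation of a real reductive group $G$ to a reductive subgroup $H$ can be studied by algebraic means when the underlying $(\g,K)$-module $X$ is discretely decomposable over $\h$ (Definition \ref{de:dd}). For a unitary representation this says that $X$ is an algebraic direct sum of irreducible $\h$-modules. The notion is due to Kobayashi \cite{kob94,kob98}. It holds rarely for non-compact $H$, and one would like to know all the cases.

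Kobayashi and Oshima \cite{KO1} found them under two assumptions:
\begin{align*}
&\text{$(\g,\h)$ is a symmetric pair,}\\
&\text{$X$ is a derived functor module $A_{\f q}(\lambda)$.}
\end{align*}
In \cite{KO2} they listed the symmetric pairs that admit some infinite-dimensional discretely decomposable $X$, and asked for a description of all such $X$ (Problem B there). For non-symmetric pairs, classifications are known in special families, such as discrete series restricted to $SL(2,\R)$ \cite{DGV} and Klein four symmetric pairs of exceptional type \cite{He}. Recently Kitagawa \cite{Kit} proved, for linear $G$ and any reductive $H$, that Kobayashi's necessary condition on the associated variety $\V(X)$ is also sufficient. What remained was to decide for which $\g$, $\h$ and $X$ it holds.

In this article we remove both assumptions. For each pair $(\g,\h)$ there is a cone $\N_\h$ of nilpotent elements such that $X$ is discretely decomposable if and only if $\V(X)\subset\N_\h$. Proposition \ref{over} and Theorem \ref{tensor} reduce its computation to the case where $\g$ and $\h$ are simple. Our main result, Theorem \ref{main} with Tables \ref{tH}--\ref{tE}, lists the simple pairs with $\N_\h\ne\{0\}$ and gives equations for $\N_\h$. Apart from holomorphic and quaternionic subalgebras, the list is short. It includes the non-symmetric pairs
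\[
\f{su}(8,1)\subset\f e_{8(8)},\quad \f{so}^*(10)\subset\f e_{7(7)},\quad
\f{so}(10,1)\subset\f{sp}(16,\R),\quad \f{so}(9,1)\subset\f{sl}(16,\R).
\]
The case of symmetric pairs answers Problem B of \cite{KO2}.

Various entries are familiar. For holomorphic and quaternionic subalgebras, and for groups transitive on a quadric, see \cite{kob94,GW}. For $\f{sl}(3,\R)\subset\g_{2(2)}$ see \cite{Vog}, and for $\f{so}(8,1)\subset\f e_{6(-14)}$ see \cite{He}. The entries with $\g$ and $\h$ both complex are, apart from $\f{sp}(k,\C)\subset\f{sp}(n,\C)$, shared orbit pairs in the sense of Brylinski and Kostant \cite{BK}, whose list was completed in \cite{FJLS,Pan}.

The proof starts from a sharper form of Kitagawa's criterion (Theorem \ref{crit}): it suffices that one quadratic form vanish on $\V(X)$. Our argument for it is short, has no case distinctions, and covers non-linear groups. The problem then becomes one of locating an orthogonal projection inside the $K$-module $S^2\p$. We solve it using restricted roots, the classification of groups transitive on spheres, and a Casimir operator.

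\section{Discretely Decomposable Modules for Reductive Pairs}\label{sec:dd}

\begin{set}\label{setting}
Let $G$ be a connected semisimple Lie group with finite center, not necessarily linear. Let $\theta$ be a Cartan involution, $K=G^\theta$ and $\g=\kk+\p$. Fix an invariant form $(\ ,\ )$ that is a positive multiple of the Killing form on each simple ideal. We extend it bilinearly to $\g_\C$ and use it to identify $\g_\C$ with its dual. Put $x^*=-\theta\bar x$ and $\|x\|^2=(x,x^*)$. Subalgebras $\h=\kh+\ph$ of $\g$ are always $\theta$-stable. When modules are restricted to $\h$, the analytic subgroup $H$ is assumed closed. We write $K_H=K\cap H$.
\end{set}

\begin{de}[\cite{kob98}]\label{de:dd}
A $(\g,K)$-module is \emph{discretely decomposable} over $\h$ if it is the union of an increasing sequence of $(\h,K_H)$-submodules of finite length.
\end{de}

Let $\N$ be the set of nilpotent elements of $\p_\C$. The associated variety $\V(X)$ of an irreducible $(\g,K)$-module is a closed $K_\C$-stable subset of $\N$. Let $P$ be the orthogonal projection of $\p$ onto $\ph$, let $Y_1,\dots,Y_{d'}$ be an orthonormal basis of $\ph$, and put
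\[
Q_\h(x)=(Px,x)=\sum_i(Y_i,x)^2,\qquad
\N_\h=\{x\in\N: Q_\h(kx)=0\text{ for all }k\in K_\C\}.
\]
Thus $\N_\h$ is the zero set in $\N$ of the $K$-submodule $M_\h\subset S^2\p_\C$ generated by $Q_\h$.

\begin{lem}\label{key}
If $x\in\N_\h$ and $[x,x^*]$ is orthogonal to $[\ph,\ph]$, then $Px=0$ and $[x,\ph]=0$.
\end{lem}

\begin{proof}
Differentiating $Q_\h$ along an orbit gives $([z,Pz],\kk_\C)=0$, that is,
\begin{equation}\label{comm}
[Pz,z]=0\qquad(z\in\N_\h).
\end{equation}
Put $y=Px$. By \eqref{comm} and the Jacobi identity,
\[
0=([x,x^*],[y,y^*])=\|[x,y^*]\|^2 .
\]
So $y^*$ commutes with the nilpotent element $x$, and hence $\|y\|^2=(x,y^*)=0$.

Now differentiate \eqref{comm} at $x$. Since $Px=0$, we find that $P[Z,x]$ commutes with $x$ for all $Z\in\kk_\C$. Consider the Hermitian operators $L=P\ad x\ad x^*$ and $L'=P\ad x^*\ad x$ on $(\ph)_\C$. We have just shown that $L'L=0$. Also
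\[
((L-L')u,v)=([x,x^*],[u,v])=0\qquad(u,v\in\ph).
\]
Thus $L'^2=0$, so $L'=0$. Finally $\|[x,u]\|^2=(L'u,u)=0$ for $u\in\ph$.
\end{proof}

In the setting of shared orbits, \eqref{comm} appears in \cite{Pan}. We shall combine the lemma with the following fact \cite{KN}. If $N\subset K$ is a closed connected subgroup, a vector $x$ of minimal norm in a closed $N_\C$-orbit in $\p_\C$ satisfies $[x,x^*]\perp\f n$.

\begin{thm}\label{crit}
In Setting \ref{setting}, the following conditions on an irreducible $(\g,K)$-module $X$ are equivalent.
\begin{enumerate}
\item[(i)] $X$ is discretely decomposable over $\h$.
\item[(ii)] The orthogonal projection of $\V(X)$ to $\h_\C$ lies in the nilpotent cone of $\h_\C$.
\item[(iii)] $Q_\h$ vanishes on $\V(X)$; equivalently, $\V(X)\subset\N_\h$.
\item[(iv)] $X$ has finite multiplicities under the identity component $N$ of the normalizer of $\ph$ in $K$.
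\end{enumerate}
\end{thm}

For linear $G$, the equivalence of (i), (ii) and (iv) is due to Kitagawa \cite[Theorems 1.4 and 1.6]{Kit}. His proof uses the Schmid--Vilonen theorem and a case analysis, part of it by computer.

\begin{proof}
(i) $\Rightarrow$ (ii) is \cite[Corollary 3.4]{kob98}, and (ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (iv): Take a closed $N_\C$-orbit in $\V(X)$ and a point $x$ of it with $[x,x^*]\perp\f n$. By Lemma \ref{key}, both $x$ and $x^*$ centralize $\ph$. Hence $[x,x^*]\in\f n_\C$, and so $[x,x^*]=0$. As $x$ is nilpotent, $x=0$. Therefore $\C[\V(X)]^N=\C$. For a $K$-stable good filtration of $X$, put $R=S(\p_\C)/\operatorname{Ann}(\operatorname{gr}X)$. Then $R^N$ is finite-dimensional, and each $N$-isotypic component of $\operatorname{gr}X$ is finitely generated over $R^N$.

(iv) $\Rightarrow$ (i): The algebra $\h$ is the direct sum of the ideal $\h_n=\ph+[\ph,\ph]$ and an ideal contained in $\kk$. The center of $U(\h_n)$ commutes with $N$, so it acts locally finitely on $X$. Hence so does the center of $U(\h)$. By Harish-Chandra's theorem, every finitely generated $(\h,K_H)$-submodule of $X$ has finite length.
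\end{proof}

\begin{prop}\label{over}
{\rm(1)} Write $\ph+[\ph,\ph]$ as an orthogonal sum of ideals $\f s$, each simple or a line in $\p$. Then $\N_\h=\bigcap\N_{\f s}$.

{\rm(2)} If $\h\subset\h'$ and $\f s$ is a simple ideal of $\h'$ not orthogonal to $\ph$, then $\N_\h\subset\N_{\f s}$.
\end{prop}

\begin{proof}
In (1) we have $Q_\h=\sum Q_{\f s}$, so only the inclusion $\N_\h\subset\N_{\f s}$ needs proof; put $\h'=\h$ in that case. Let $N'\subset K$ be the compact connected group with Lie algebra $[\p_{\h'},\p_{\h'}]$. It fixes $Q_{\f s}$, and the span of $N'\ph$ contains $\p_{\f s}$. A closed $N'_\C$-orbit in $\N_\h$ contains a point $x$ such that Lemma \ref{key} applies to all of $N'x$. Then $x\perp\p_{\f s}$. Thus the invariant $Q_{\f s}$ vanishes on all closed orbits in $\N_\h$, and therefore on $\N_\h$.
\end{proof}

Suppose that $\g$ is simple and non-compact. If $\p_\C$ is irreducible under $K$, let $\Vm$ be the cone of its highest weight vectors. Otherwise $\g$ is of Hermitian type, and $\p_\C=\p_++\p_-$ is the eigenspace decomposition of a complex structure $J$. We then have cones $\Vm^\pm\subset\p_\pm$, and we let $\Vm$ be their union. A non-zero $\N_\h$ contains a highest weight vector by Borel's fixed point theorem, and it is stable under complex conjugation. Hence
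\begin{equation}\label{disc}
\N_\h\ne\{0\}\iff Q_\h\text{ vanishes on }\Vm .
\end{equation}
In this case we call the pair $(\g,\h)$ \emph{discrete}. It means that $Q_\h$ has no component in the Cartan square of $\p_\C$, or of $\p_\pm$. We shall often use Kostant's theorem \cite{Lic}: the cone of highest weight vectors of an irreducible module is the zero set of the complement of the Cartan square in the space of quadratic forms.

\section{Discretely Decomposable Tensor Products}\label{sec:tensor}

By Proposition \ref{over} (1) we may assume that $\h$ is non-compact simple or a line in $\p$. We now reduce to simple $\g$. Write $\g=\bigoplus\g_i$ with $\g_i$ simple, and $X=\boxtimes X_i$, so that $\V(X)=\prod\V(X_i)$. Let $\h_i$ be the projection of $\h$ to $\g_i$, and let $I$ be the set of $i$ with $\h_i\neq0$ and $\dim X_i=\infty$. The next theorem extends the results on tensor products in \cite{KO1,KO2}.

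\begin{thm}\label{tensor}
If $\h$ is a line in $\p$, then $X$ is discretely decomposable over $\h$ if and only if $I$ is empty. If $\h$ is non-compact and simple, then $X$ is discretely decomposable if and only if one of the following holds.
\begin{enumerate}
\item $I$ is empty.
\item $I=\{i\}$ and $X_i$ is discretely decomposable over $\h_i$.
\item $\h$ and all $\g_i$ $(i\in I)$ are of Hermitian type, with complex structures such that the maps $\ph\to\p_i$ are complex linear and $\V(X_i)\subset(\p_i)_+$ for all $i\in I$.
\end{enumerate}
\end{thm}

\begin{proof}
For $i\in I$, the span of $\V(X_i)$ is $(\p_i)_\C$ or $(\p_i)_\pm$. It is not orthogonal to any non-zero vector of $\p_i$. This settles the case of a line.

Let $\h$ be simple. The restriction of $Q_\h$ to $\p_i$ is a positive multiple of $Q_{\h_i}$, which settles the case $|I|\le1$. Let $|I|\ge2$ and suppose that $Q_\h$ vanishes on $\V(X)$. The spans $S_i$ of $P\V(X_i)$, $i\in I$, are non-zero and mutually orthogonal $K_H$-submodules of $(\ph)_\C$. Hence $\h$ is of Hermitian type and all $S_i$ are equal to the same summand $(\ph)_+$. In particular $\V(X_i)$ does not span $(\p_i)_\C$. So it spans $(\p_i)_+$ for one of the two complex structures. Since $(\p_i)_+$ is orthogonal to $(\ph)_+$, the map $\ph\to\p_i$ is complex linear. Conversely, in case (3), $P\V(X)$ lies in the isotropic space $(\ph)_+$.
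\end{proof}

\section{Classification of Discretely Decomposable $(\g,K)$-Modules}\label{sec:class}

From now on $\g$ and $\h$ are non-compact and simple, and $\h\ne\g$. Pairs are taken up to automorphisms of $\g$ commuting with $\theta$. To avoid repetitions we regard $\f{sl}(4,\R)$ as $\f{so}(3,3)$, and we use the names $\f{so}(n,2)$ only for $n\geq5$ and $\f{so}(n,\C)$ only for $n\ge7$.

If $\g$ is of Hermitian type, $\h$ is called \emph{holomorphic} if $J\ph=\ph$. If $\g$ is one of
\begin{equation}\label{quat}
\g_{2(2)},\quad \f f_{4(4)},\quad \f e_{6(2)},\quad \f e_{7(-5)},\quad \f e_{8(-24)},
\end{equation}
then $\kk=\f m\oplus\f{sp}(1)$, where $\f{sp}(1)$ belongs to a long root, and $\p_\C=V\otimes\C^2$. Here $\h$ is called \emph{quaternionic} if $\ph$ is stable under $\f{sp}(1)$. These two classes of subalgebras are classical and we do not list them again; see \cite{Sat,Iha} and \cite{Tas}.

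\begin{thm}\label{main}
An infinite-dimensional irreducible $(\g,K)$-module $X$ is discretely decomposable over $\h$ if and only if one of the following holds.
\begin{enumerate}
\item $\g$ is of Hermitian type, $\h$ is holomorphic, and $\V(X)\subset\mathcal Z(\ph)$, where $\mathcal Z$ is given in Table \ref{tZ}.
\item $\g$ is of Hermitian type, $(\g,\h)$ is in Table \ref{tH}, and
\[
\V(X)\subset\mathcal Z(\ph+J\ph)\cap(\Vm^++\Vm^-).
\]
\item $\g$ is in the list \eqref{quat}, $\h$ is quaternionic, and $\V(X)$ consists of tensors of rank at most one in $V\otimes\C^2$.
\item $(\g,\h)$ is in Table \ref{tC} or Table \ref{tE}, and every $x\in\V(X)$ satisfies the condition in the last column.
\end{enumerate}
More precisely, these are all the discrete pairs, and in each case $\N_\h$ is the set of nilpotent elements that satisfy the stated condition.
\end{thm}

One entry of Table \ref{tC} needs more room. Let $\g=\f{so}(p,q)$ with $p,q\geq3$ act on $V\oplus W=\R^p\oplus\R^q$, so that $\p=V\otimes W$. After exchanging $p$ and $q$ if necessary, each $\h$ in the table acts through the indicated module on $V\oplus W_1$, where $W_1\subset W$, and trivially on the orthogonal complement. Let $\f j_V\subset\f{so}(V)$ and $\f j_W\subset\f{so}(W)$ be the sums of the simple ideals that are not contained in $\h$. The condition on $x\colon W_\C\to V_\C$ is
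\begin{equation}\label{socond}
\begin{cases}
x(W_\C)\text{ is totally isotropic if }W_1\ne W,\\
x\wedge x\in\textstyle\bigwedge^2V_\C\otimes\bigwedge^2W_\C\text{ is orthogonal to }\f j_V\otimes\f j_W .
\end{cases}
\end{equation}
The second line is empty for $\h=\f{so}(p,k)$. For the other $\h$ it means $\rank x\le1$, provided that $p,q\neq4$.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{crit} it suffices to prove the last sentence. After the preparations of Section \ref{sec:wt}, this is done for $\g$ of Hermitian type in Section \ref{sec:herm}, for the other classical $\g$ in Section \ref{sec:cl}, and for the other exceptional $\g$ in Section \ref{sec:ex}.
\end{proof}

\begin{ex}
Let $\g=\f e_{8(8)}$, so that $\p$ is a half-spin module of $\f{so}(16)$. Choose $\f u(8)\subset\f{so}(16)$ such that a central element $Z$ of $\f u(8)_\C$ has eigenvalues $\pm1,\pm3$ on $\p_\C$ and $0,\pm2$ on $\kk_\C$. The eigenvalues $0$ and $\pm3$ define the subalgebra $\h=\f{su}(8,1)$, and $P=(Z^2-1)/8$. We have $S^2\p=\bigwedge^0+\bigwedge^4+\bigwedge^8_+$, where the last summand is the Cartan square. The square of a bivector has no component there, so the pair is discrete. Hence the minimal representation of $E_{8(8)}$ is discretely decomposable over $\f{su}(8,1)$.
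\end{ex}

\begin{ex}
The two components of the oscillator representation of $\f{sp}(n,\R)$ have associated variety $\Vm^+$ or $\Vm^-$. The non-holomorphic $\h$ over which they are discretely decomposable are therefore $\f{sp}(k,\C)$, $\f{sp}(k,l)$, $\f{so}(6,1)$ and $\f{so}(10,1)$, embedded as in Table \ref{tH}.
\end{ex}

For $\lambda$ in the good range, the associated variety of $A_{\f q}(\lambda)$ is $K_\C(\f u\cap\p_\C)$ up to complex conjugation, where $\f u$ is the nilradical of $\f q$ \cite[\S2]{kob98}. So the classification of \cite{KO1} extends as follows.

\begin{cor}
Let $\f q\ne\g_\C$ and let $\lambda$ be in the good range. Then $A_{\f q}(\lambda)$ is discretely decomposable over $\h$ if and only if $(\g,\h)$ occurs in Theorem \ref{main} and $\f u\cap\p_\C$ satisfies the condition given there.
\end{cor}

\begin{cor}
Let $\g$ be one of $\f{so}(n,1)$, $\f{su}^*(2n)$, $\f{sl}(2n+1,\R)$, $\f{sl}(2n+1,\C)$, $\f e_{6(-26)}$, $\f e_7^\C$, $\f e_8^\C$. If an infinite-dimensional irreducible $(\g,K)$-module is discretely decomposable over a $\theta$-stable subalgebra, then that subalgebra equals $\g$ or lies in $\kk$.
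\end{cor}

\begin{rem}
Theorem \ref{main} decides the question for each module $X$ in terms of $\V(X)$. It does not assert that every orbit closure in $\N_\h$ is the associated variety of some module.
\end{rem}

\section{Restricted Weights of a Discrete Pair}\label{sec:wt}

Let $\f a_\h$ be a maximal abelian subspace of $\ph$, and extend it to a maximal abelian subspace $\f a$ of $\p$. We identify both with their duals. Let $\lambda$ be a weight of $\f a_\h$ on $\g$ of maximal length, with weight space $\g^\lambda$, and let $K_\lambda$ be the centralizer of $\lambda$ in $K$. Order the roots of $(\g,\f a)$ so that $\lambda$ is dominant, and let $\gamma$ be the highest root. Write $\pr$ for the orthogonal projection onto $\h$.

\begin{lem}\label{wt}
We have $\g_\gamma\subset\g^\lambda$. If $(\g,\h)$ is discrete, then
\[
\|\pr E\|=\frac{\|\lambda\|}{\|\gamma\|}\,\|E\|\qquad(E\in K_\lambda\g_\gamma).
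\]
In particular $\lambda$ is a long restricted root of $\h$.
\end{lem}

\begin{proof}
For $Y\in\ph$, the eigenvalues of $\ad Y$ are at most $\|\lambda\|\|Y\|$, and $\g^\lambda$ is the top eigenspace of $\ad\lambda$. This gives the first assertion. Let $E\in k\g_\gamma$ be a unit vector, where $k\in K_\lambda$. Then $[E,E^*]=k\gamma$, and
\[
(k\gamma,Y)=([Y,E],E^*)\le\|\lambda\|\|Y\|\qquad(Y\in\ph),
\]
with equality for $Y=\lambda$. Hence $P(k\gamma)=\lambda$. Put
\[
x=\frac{k\gamma}{\|\gamma\|}+\sqrt{-1}\,\frac{E+E^*}{\sqrt2}.
\]
The spaces $k\g_{\pm\gamma}$ generate a subalgebra $\f s\simeq\f{so}(\dim\g_\gamma+1,1)$. In $\f s_\C$, the element $Z=\sqrt{-1}(E-E^*)$ is conjugate to a multiple of $k\gamma$. So the two extreme eigenspaces of $\ad Z$ on $\g_\C$ lie in $\f s_\C$, where they meet $\p_\C$ in $\C x$ and $\C\bar x$. Thus $x\in\Vm$. The real part of the equation $Q_\h(x)=0$ is the asserted formula.
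\end{proof}

\begin{lem}\label{cx}
Let $\g$ be a complex simple Lie algebra.
\begin{enumerate}
\item If $\h$ is a complex subalgebra and $(\g,\h)$ is discrete, then $\h$ has Dynkin index one.
\item Otherwise put $\h'=\h+\sqrt{-1}\,\h$ and $\kk'=\kh+\sqrt{-1}\,\kh$. If $\h'$ is simple, then $\N_\h=\N_{\h'}\cap\N_{\kk'}$. If $\h'$ is not simple and $(\g,\h)$ is discrete, then both simple ideals of $\h'$ form discrete pairs with $\g$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The space $\g^\lambda$ is an irreducible module of the centralizer of $\lambda$, and $K_\lambda\g_\gamma$ is its cone of highest weight vectors. By Lemma \ref{wt}, this cone meets the hyperplane orthogonal to the root space $\h_\lambda$ only in $0$. So the corresponding projective variety is a point, and $\g_\gamma=\g^\lambda=\h_\lambda$.

(2) If $\h'$ is simple, then $\p\cap\h'$ is the orthogonal sum of $\ph$ and $\sqrt{-1}\,\kh$, so $Q_{\h'}=Q_\h+Q_{\kk'}$. Both claims now follow from Proposition \ref{over} (2).
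\end{proof}

\section{Lie Algebras of Hermitian Type}\label{sec:herm}

The restricted roots of $\g$ are $\pm2\epsilon_i$, $\pm\epsilon_i\pm\epsilon_j$ and possibly $\pm\epsilon_i$. Let $\xi_r\in\f a$ be the element on which $\epsilon_1,\dots,\epsilon_r$ take the value $1$ and the other $\epsilon_i$ vanish. We use the following standard facts \cite{Sat,FK}.
\begin{itemize}
\item The $2$-eigenspace $\J$ of $\ad\xi_r$ is a simple Euclidean Jordan algebra of rank $r$, with unit $e$. The form $\langle u,v\rangle=\tr(uv)$ is a multiple of the inner product, and $[u,u^*]$ acts on $\J$ as multiplication by $2u^2$.
\item The translates of $\g_{2\epsilon_1}$ under the centralizer of $\xi_r$ in $K$ are the lines spanned by the primitive idempotents of $\J$.
\item $\J$ and $\theta\J$ generate a holomorphic subalgebra $\g_1$. There is a complex linear homothety $\p\cap\g_1\simeq\J_\C$ that sends $\xi_r$ to $e$ and $u+u^*$ to $\sqrt{-1}\,u$.
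\item The orthogonal projection $\p_+\to\p_+\cap(\g_1)_\C\simeq\J_\C$ maps $\Vm^+$ onto the elements of rank at most one. Among these, the multiples of primitive idempotents are Zariski dense.
\end{itemize}

\subsection{The discrete pairs}
A holomorphic $\h$ gives a discrete pair, since $Q_\h$ vanishes on $\p_+$.

Let $(\g,\h)$ be any discrete pair, and use the notation of Lemma \ref{wt}. The coroot $\lambda^\vee$ is dominant, and its eigenvalues on $\g$ are integers with maximum $2$. Hence $\lambda^\vee=\xi_r$ for some $r$. Then $\g^\lambda=\J$ and $\|\lambda\|^2=\|\gamma\|^2/r$. Choose a basis $u_1,\dots,u_m$ of $\h_\lambda$ with $\langle u_i,u_j\rangle=r\delta_{ij}$. For $u\in\h_\lambda$ the element $[u,u^*]$ is a multiple of $\xi_r$, so $u^2\in\R e$. Thus the Jordan products are $u_iu_j=\delta_{ij}e$. Lemma \ref{wt} says that
\begin{equation}\label{hopf}
\sum_{i=1}^m\langle u_i,c\rangle^2=1\quad\text{for every primitive idempotent }c\in\J.
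\end{equation}

Conversely, suppose that the coroot of a long restricted root $\lambda$ of $\h$ is $\xi_r$ and that \eqref{hopf} holds. Let $\h_1\simeq\f{so}(m+1,1)$ be generated by $\h_{\pm\lambda}$. Up to a scalar, $Q_{\h_1}$ is given on $\p_+$ by
\[
\langle z,e\rangle^2-\sum_i\langle z,u_i\rangle^2,
\]
where $z$ is the projection to $\J_\C$. This vanishes on primitive idempotents, hence on $\Vm^+$. So $(\g,\h_1)$ is discrete, and so is $(\g,\h)$ by Proposition \ref{over} (2). It remains to solve \eqref{hopf}.

\smallskip
\noindent\emph{Case 1: $m=1$.}
The set of primitive idempotents is connected, so $\langle u_1,c\rangle$ is constant and $u_1=\pm e$. Then $J\xi_r\in\ph$. As $\ph$ is irreducible under $K_H$, we get $J\ph=\ph$.

\smallskip
Let $m\ge2$. On the sphere $\{u\in\h_\lambda:u^2=e\}$ the trace is continuous, integer-valued and odd. So it vanishes, and $r$ is even. Recall from \cite[Chapter X]{Hel} the simple algebras whose long restricted root has multiplicity $m\ge2$. They are $\f{so}(m+1,1)$, the complex algebras $(m=2)$, $\f{sp}(k,l)$ $(m=3)$, $\f{su}^*(2k)$ $(m=4)$, $\f f_{4(-20)}$ $(m=7)$ and $\f e_{6(-26)}$ $(m=8)$. None is of Hermitian type.

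\smallskip
\noindent\emph{Case 2: $m\geq2$ and $\g=\f{so}(n,2)$, $\f e_{6(-14)}$ or $\f e_{7(-25)}$.}
Here $r=2$, and $\dim\J$ is $n$, $8$ or $10$. The primitive idempotents are the elements $(e+w)/2$ with $\tr w=0$ and $\langle w,w\rangle=2$. So \eqref{hopf} means that $\h_\lambda$ is the whole traceless part of $\J$. Equivalently, $\h_1\subset\g_1$ is the standard inclusion $\f{so}(m+1,1)\subset\f{so}(m+1,2)$, with $m=n-1$, $7$ or $9$. For $\g=\f{so}(n,2)$, the subalgebra $\h_1$ is maximal, so $\h=\h_1$. In the other two cases the list above leaves only $\h=\h_1$ and $\f f_{4(-20)}\subset\f e_{6(-14)}$. The last pair does satisfy \eqref{hopf}: its $\lambda^\vee$ has top eigenvalue $2$ on $\h^\perp$, with multiplicity one.

\smallskip
\noindent\emph{Case 3: $m\geq2$ and $\g=\f{sp}(n,\R)$, $\f{su}(p,q)$ or $\f{so}^*(2n)$.}
Let $U$ be the natural module over $\mathbb F=\R$, $\C$ or $\HH$. The eigenvalues of $\xi_r$ on $U$ lie in $\{0,\pm1\}$. The $1$-eigenspace is $U_1=\mathbb F^r$, and $\J$ consists of the Hermitian operators on $U_1$. Condition \eqref{hopf} reads $\sum(u_iv,v)^2=\|v\|^4$ for $v\in U_1$.

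Split $U_1=\R^l\oplus\R^l$ into the eigenspaces of $u_1$. For $i\ge2$, the operator $u_i$ is given by a map $B_i$ from the first summand to the second. The vectors $B_2a,\dots,B_ma$ are orthogonal and have length $\|a\|$. For $v=(a,b)$ we get
\[
\sum_i(u_iv,v)^2=(\|a\|^2-\|b\|^2)^2+4\sum_{i\ge2}(B_ia,b)^2 .
\]
Therefore \eqref{hopf} is equivalent to $l=m-1$, that is, to $\dim_\R U_1=2(m-1)$. By Hurwitz's theorem on compositions of quadratic forms, $m$ is then $2$, $3$, $5$ or $9$.

Since $\J$ has $\f a_\h$-weight $\lambda$, the space $U_1$ has weight $\lambda/2$. So every non-trivial irreducible summand of $U$ has highest restricted weight $\lambda/2$. For complex $\h$, this forces type $C$. The possible algebras and irreducible real modules are
\[
\f{sp}(k,\C)\text{ on }\C^{2k},\quad \f{sp}(k,l)\text{ on }\HH^{k+l},\quad \f{so}(6,1)\text{ on }\HH^4,\quad \f{so}(10,1)\text{ on }\R^{32}.
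\]
In each of them the highest weight space already has real dimension $2(m-1)$. Hence \eqref{hopf} holds exactly when $U$ is one of these modules plus a trivial module. Finally, $r$ is even, and $\R^{32}$ has no invariant complex structure. This restricts $\mathbb F$ as in Table \ref{tH}.

\subsection{The cone $\N_\h$}
The center of $K$ separates the three components of $Q_\h$ in $S^2\p_+$, $\p_+\otimes\p_-$ and $S^2\p_-$. So each of them lies in $M_\h$.

If $\h$ is holomorphic, the first and third components vanish. For $\h$ in Table \ref{tH}, the space $\ph$ has no non-zero invariant skew form, so $\ph\perp J\ph$ and these components are non-zero. The complement of the Cartan square in $S^2\p_\pm$ is irreducible. By Kostant's theorem, the two components thus contribute exactly the conditions $x_\pm\in\Vm^\pm$.

In both cases the middle component is a positive multiple of $(P'x_+,x_-)$, where $P'$ is the projection onto $\p'=\ph+J\ph$. The kernel of the bracket $\p_+\otimes\p_-\to\kk_\C$ is either zero or the Cartan product. If $P'$ has a component in this kernel, we obtain the condition that $x_+=0$ or $x_-=0$. This is because the Cartan product of two non-zero vectors is non-zero.

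Otherwise $P'=\ad Z$ on $\p_+$ for some $Z\in\sqrt{-1}\,\kk$, and the middle component is $(Z,[x_+,x_-])$. If $\p'=\p$, then $Z$ is central and the condition is $(x_+,x_-)=0$. If $\p'\neq\p$, conjugate $Z$ to be dominant for $\kk$. It takes the value $0$ on the non-compact simple root, the value $1$ on the highest root, and non-negative integer values on the compact simple roots. So $Z$ is the fundamental coweight of a compact simple root that has coefficient one in the highest root. These coweights give the subspaces in the second and third rows of Table \ref{tZ}. The condition is that $[x_+,x_-]$ be orthogonal to the ideal of $\kk_\C$ generated by $Z$. For $\g\ne\f{su}(p,q)$ this ideal is all of $\kk_\C$. For $\f{su}(p,k)\subset\f{su}(p,q)$ it gives $x_-x_+=0$. This proves Theorem \ref{main} for $\g$ of Hermitian type.

\section{Classical Lie Algebras of Non-Hermitian Type}\label{sec:cl}

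For $\g=\f{so}(n,1)$ with $n\geq3$, the complement of the Cartan square is one-dimensional. Since $P$ is not a scalar, there is no discrete pair.

\subsection{The algebras $\f{sp}(p,q)$ and $\f{sp}(n,\C)$}\label{ss:sp}
Embed $\g$ in $\tilde\g=\f{su}(2p,2q)$ or $\f{sp}(2n,\R)$. The projection $\tilde\p_+\to\p_\C$ is an isomorphism that identifies the cones of highest weight vectors. So $(\g,\h)$ is discrete if and only if $(\tilde\g,\h)$ is. Since $\p\perp J\p$, the subalgebra $\h$ is not holomorphic. In Table \ref{tH}, the two spin modules are not complex symplectic modules. What remains are the standard subalgebras $\f{sp}(k,l)$ and, when $\g=\f{sp}(n,\C)$, also $\f{sp}(k,\C)$.

For $\g=\f{sp}(p,q)$ we have $\p_\C=\C^{2p}\otimes\C^{2q}$ and $Q_\h(x)=(\omega_k\otimes\omega_l)(x\wedge x)$. Here $\omega_k$ and $\omega_l$ are the symplectic forms of the subspaces $\C^{2k}$ and $\C^{2l}$. The form $\omega_k$ is $Sp(p)$-invariant if $k=p$, and it generates all of $\bigwedge^2\C^{2p}$ otherwise. The same holds for $\omega_l$. This gives the entries in Table \ref{tC}.

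For $\g=\f{sp}(n,\C)$ we have $\p_\C=S^2\C^{2n}$. The closure of any nilpotent orbit outside $\Vm$ contains all elements $v^2+w^2$ with $\omega(v,w)=0$ \cite[Chapter 6]{CM}. On such an element $Q_{\f{sp}(k,\C)}$ is a non-zero multiple of $\omega_k(v,w)^2$, which is not always zero when $k<n$. So $\N_\h=\Vm$ for $\h=\f{sp}(k,\C)$. The same follows for $\f{sp}(k,l)$ from Lemma \ref{cx} (2) and Proposition \ref{over} (1).

\subsection{A lemma on real modules}
Let $U$ be a real $\h$-module with an inner product for which $\kh$ acts by skew and $\ph$ by symmetric operators. Put
\[
\mu(u,v)=\sum_i(Y_iu,v)Y_i,\qquad \mu(u)=\mu(u,u),\qquad f(u)=\|\mu(u)\|^2 .
\]

\begin{lem}\label{mod}
{\rm(1)} The unit vectors at which $f$ is maximal span an $\h$-submodule.

{\rm(2)} Let $V\subset U$ be a subspace and $0\ne w\in U$. Suppose that $u\mapsto Y_u$ is a linear map $V\to\ph$ with $Y_uu=\|u\|^2w$. If $u,v\in V$ are non-zero and orthogonal, then $u$ is not orthogonal to $\kh v$.
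\end{lem}

\begin{proof}
(1) We have $f(u)^{1/2}=\max(Yu,u)$, taken over unit vectors $Y\in\ph$. So a maximizer $u$ lies in the top eigenspace of some such $Y$, and all unit vectors in that eigenspace are maximizers. The eigenspace is stable under the sum $\h_{\ge0}$ of the non-negative eigenspaces of $\ad Y$. The set of maximizers is stable under $K_H$, and $\h=\kh+\h_{\ge0}$.

(2) Polarization gives $Y_uv=-Y_vu$. Hence
\[
([Y_u,Y_v]v,u)=\|u\|^2\|v\|^2\|w\|^2+\|Y_vu\|^2>0. \qedhere
\]
\end{proof}

\subsection{The algebras $\f{sl}(n,\R)$, $\f{sl}(n,\C)$ and $\f{su}^*(2n)$}
Let $\g=\f{sl}(n,\R)$, $n\ge3$, and $U=\R^n$. The cone $\Vm$ consists of the matrices $u\,{}^tu$ with $u\in U_\C$ isotropic. So the pair is discrete if and only if $f(u)=\|u\|^2A(u)$ for a quadratic form $A$. Assume this. Then $A\ge0$, and the top eigenspace $U_1$ of $A$ is a submodule by Lemma \ref{mod} (1). For non-zero $u_1\in U_1$ and $u_2\perp U_1$, expanding $f(u_1+u_2)$ gives
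\[
2(\mu(u_1),\mu(u_2))=\|u_1\|^2A(u_2)+\|u_2\|^2A(u_1)>0 .
\]
But the sum of $\mu(u_1)$ over an orthonormal basis of $U_1$ is zero, since $\h$ acts on $U_1$ with trace zero. Hence $U_1=U$, and $f(u)=c\|u\|^4$ with $c>0$. Differentiation gives
\begin{equation}\label{grad}
\mu(u)u=c\|u\|^2u .
\end{equation}

Fix a unit vector $v$ and let $V$ be the $c$-eigenspace of $\mu(v)$. By the Cauchy--Schwarz inequality, $c$ is the largest eigenvalue of $\mu(v)$, and $\mu(u)=\|u\|^2\mu(v)$ for $u\in V$. Let $w$ be an eigenvector of $\mu(v)$ with eigenvalue $c'<c$. Such vectors exist because $\mu(v)$ has trace zero. Differentiating \eqref{grad} in the direction $w$, we get
\[
\mu(u,w)u=\tfrac12(c-c')\|u\|^2w\qquad(u\in V).
\]
Thus $\h v$ contains $v$ and $V^\perp$, and Lemma \ref{mod} (2) shows that $\h v=U$. So $H$ is transitive on $\R^n\setminus\{0\}$. By \cite[\S6]{Kra}, the non-compact simple proper subalgebras with this property are
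\[
\f{sl}(\tfrac n2,\C),\quad \f{sp}(\tfrac n2,\R),\quad \f{sl}(\tfrac n4,\HH),\quad \f{sp}(\tfrac n4,\C),\quad \f{so}(9,1)\ \ (n=16),
\]
the last acting through a half-spin module. Conversely, for each of them $K_H$ is transitive on the unit sphere, so $f(u)=c\|u\|^4$.

Next embed $\f{sl}(n,\C)$ in $\f{sl}(2n,\R)$, and $\f{su}^*(2n)=\f{sl}(n,\HH)$ in $\f{sl}(4n,\R)$. In the first case an isotropic vector $u$ is a pair $(v,\eta)\in\C^n\oplus(\C^n)^*$ with $\eta(v)=0$, and $u\,{}^tu$ projects to $v\otimes\eta$. In the second it is a pair $v,w\in\C^{2n}$ with $\omega(v,w)=0$, and $u\,{}^tu$ projects to $v\wedge w$. So $\Vm$ projects onto $\Vm$, and we may use the list above. It gives $\f{sp}(\frac n2,\C)$ and $\f{su}^*(n)$ in $\f{sl}(n,\C)$, and nothing in $\f{su}^*(2n)$.

We now find $\N_\h$ for $\f{sl}(n,\R)$ with $n\ge5$ and for $\f{sl}(n,\C)$ with $n\ge4$. The module $S^2\p_\C$ has four irreducible components: $\C$, $\p_\C$, the Cartan square, and the one that detects the totally traceless part of $\bigwedge^2x$. The group $K_H$ is irreducible on the natural module, so it fixes no non-zero vector of $\p_\C$. As $P$ is not a scalar, $M_\h$ contains the last component. Hence each $x\in\N_\h$ satisfies
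\[
xv\wedge xw=-\tfrac1{n-2}\,(x^2v\wedge w+v\wedge x^2w)\qquad(v,w\in\C^n).
\]
If $x^2\ne0$, take $w\in\ker x$. It follows that $\ker x=\operatorname{im}x^2$ is a line, which forces $n=3$. So $x^2=0$, and then $\rank x\le1$. Thus $\N_\h=\Vm$.

\subsection{The algebras $\f{so}(p,q)$, $p,q\ge3$}
Let $U=V\oplus W$ as in Section \ref{sec:class}. The cone $\Vm$ consists of the tensors $v\otimes w$ with both factors isotropic. So the pair is discrete if and only if there are quadratic forms $A$ on $V$ and $B$ on $W$ with
\[
\tfrac14f(v+w)=\|\mu(v,w)\|^2=A(v)\|w\|^2+\|v\|^2B(w)\qquad(v\in V,\ w\in W).
\]
Assume this. Let $V_1$ and $W_1$ be the top eigenspaces of $A$ and $B$, with eigenvalues $a$ and $b$. Then $a+b>0$, and $V_1+W_1$ is a submodule by Lemma \ref{mod} (1). Hence $a+b'=0$ for any other eigenvalue $b'$ of $B$, and $a'+b=0$ for any other eigenvalue $a'$ of $A$. These cannot both occur, since $a'+b'\geq0$. After exchanging $V$ and $W$, we have $V_1=V$. Then $\h$ acts trivially on the complement of $W_1$, and
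\begin{equation}\label{const}
\|\mu(v,w)\|^2=c\|v\|^2\|w\|^2\qquad(v\in V,\ w\in W_1).
\end{equation}
Conversely, \eqref{const} implies that the pair is discrete.

Differentiating \eqref{const} gives $\mu(v,w)v=c\|v\|^2w$. So for $0\ne v\in V$ we have $\ph v=W_1$, and $\kh v=V\cap v^\perp$ by Lemma \ref{mod} (2). Therefore the compact form $\kh+\sqrt{-1}\,\ph$ is transitive on the unit sphere of $V+\sqrt{-1}\,W_1$. It is simple or a sum of two isomorphic simple ideals. By the theorem of Montgomery--Samelson and Borel \cite[Theorem 6.1]{Kra}, it is $\f{so}(N)$, $\f{su}(N/2)$ or $\f{sp}(N/4)$ on $\R^N$, or $\g_2$ on $\R^7$, or $\f{so}(7)$ on $\R^8$, or $\f{so}(9)$ on $\R^{16}$. The non-compact real forms for which this module is real are those in Table \ref{tC} and three others:
\[
\f{sl}(k,\R)\text{ on }\R^k\oplus(\R^k)^*,\quad \f{sp}(k,\R)\text{ on }\R^{2k}\oplus\R^{2k},\quad \f{so}(5,4)\text{ on }\R^{16}.
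\]
For the algebras in the table, $K_H$ is transitive on the product of the unit spheres of $V$ and $W_1$, so \eqref{const} holds.

For each of the three others, since $p\ge3$, there are unit weight vectors $u_1,u_2$ whose weights $\nu_1\ne\pm\nu_2$ have equal length, and such that $\h u_1\perp u_2$. In the first two cases take them in orthogonal summands. In the third, let $\nu_1-\nu_2=\epsilon_1+\epsilon_2+\epsilon_3$, which is not a root. The unit vectors $u_1$ and $(u_1+u_2)/\sqrt2$ are null for the indefinite form, and $f$ takes the different values $\|\nu_1\|^2$ and $\|\nu_1+\nu_2\|^2/4$ on them. This contradicts \eqref{const}.

To find $\N_\h$, use
\[
S^2\p=(S^2V\otimes S^2W)\oplus\textstyle(\bigwedge^2V\otimes\bigwedge^2W).
\]
The first component of $Q_\h$ is given by \eqref{const}. It is invariant if $W_1=W$, and it generates $1\otimes S^2W$ otherwise. This yields the first line of \eqref{socond}. Let $\Lambda$ be the second component. We must show that it generates $\f j_V\otimes\f j_W$.

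A simple ideal $\f i$ of $\kk$ lies in $\h$ if and only if it fixes $Q_\h$. Indeed, if it fixes $Q_\h$, then it acts non-trivially on $\ph$, so it is not orthogonal to $\kh=[\ph,\ph]$, and $0\ne[\f i,\kh]\subset\f i\cap\kh$ generates $\f i$ inside $\kh$. Consequently $\Lambda\in\f j_V\otimes\f j_W$, and $\Lambda$ has a non-zero component along each simple ideal of $\f j_V$. The same holds for $\f j_W$ if $W_1=W$. Moreover $\f j_V$ is simple or zero, because for $p=4$ each $\h$ in the table contains a simple ideal of $\f{so}(V)$. This proves the claim when $W_1=W$. If $W_1\ne W$, then $\f j_W=\f{so}(W)$ is irreducible under $O(W)$, and $\Lambda$ is fixed by a reflection of $W$. The claim follows again.

\subsection{The algebras $\f{so}(n,\C)$, $n\ge7$}
Here $\p_\C=\bigwedge^2\C^n$, and $\Vm$ is defined by $x^2=0$ and $x\wedge x=0$. Let $e_1,\dots,e_n$ be an orthonormal basis. For $\h=\f{so}(n-1,\C)$ we have $Q_\h(x)=(x,x)-(xe_n,xe_n)$ in a suitable normalization. Hence $\N_\h=\{x:x^2=0\}$.

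Two other subalgebras do not give discrete pairs. For $\f{so}(n-2,\C)$, evaluate the quadratic form at
\[
(e_1+\sqrt{-1}\,e_{n-1})\wedge(e_2+\sqrt{-1}\,e_n)\in\Vm .
\]
For $\f{sl}(k,\C)$, $k\geq3$, acting on $\C^k\oplus(\C^k)^*$ with dual bases $v_i,\eta_i$, evaluate it at $(v_1+\eta_2)\wedge(v_2-\eta_1)\in\Vm$. By Proposition \ref{over} (2), no $\h$ contained in one of these two subalgebras gives a discrete pair.

Let $\h$ be a complex subalgebra giving a discrete pair. It has index one by Lemma \ref{cx}. By \cite{Dyn}, the non-trivial part of the $\h$-module $\C^n$ is then one of the following:
\begin{itemize}
\item the sum of the standard module of $\f{sl}(k,\C)$ or $\f{sp}(k,\C)$ and its dual;
\item the standard module of $\f{so}(k,\C)$, up to triality if $k=8$;
\item the $7$-dimensional module of $\g_2^\C$, or the spin module of $\f{so}(7,\C)$.
\end{itemize}
The previous paragraph excludes the first item and shows that the trivial part has dimension at most one. So $\h$ is $\f{so}(n-1,\C)$, or $\g_2^\C$ with $n=7,8$, or the spin image of $\f{so}(7,\C)$ with $n=8,9$. For $n=8$ the last one is the image of the first under triality.

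For $\g_2^\C\subset\f{so}(k,\C)$ with $k=7$, and for the spin image with $k=8$, there are only two independent $\h$-invariant quadratic forms on $\bigwedge^2\C^k$. So
\[
Q_\h(x)=t\,Q_{\f{so}(k,\C)}(x)+\Phi(x\wedge x)
\]
for a scalar $t$ and a non-zero $4$-form $\Phi$ on $\C^k$. This formula persists in $\f{so}(k+1,\C)$, and it shows that $Q_\h$ vanishes on $\Vm$ for $n=k$ and $n=k+1$. For $n=7$, the form $\Phi$ generates $\bigwedge^4\C^7$, so $\N_\h$ is defined by $x\wedge x=0$. For $n=k+1$, the form $\Phi$ is fixed by a reflection and again generates $\bigwedge^4\C^n$. In addition $\N_\h\subset\{x^2=0\}$ by Proposition \ref{over} (2). So $\N_\h=\Vm$.

All these complex subalgebras have trivial centralizer. Let $\h$ be a subalgebra that is not complex. By Lemma \ref{cx} (2), it gives a discrete pair exactly when the following hold: $\h'$ is $\g$ or a member of our complex list, and $\kk'$ is a sum of members of that list. Since $(\h',\kk')$ is a symmetric pair, it must be $(\f{so}(n,\C),\f{so}(n-1,\C))$, or $\f{so}(8,\C)$ together with the spin image of $\f{so}(7,\C)$. The formula $\N_\h=\N_{\h'}\cap\N_{\kk'}$ completes Table \ref{tC}.

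\section{Exceptional Lie Algebras of Non-Hermitian Type}\label{sec:ex}

Normalize the form so that the long roots of $\g_\C$ have squared length $2$. Let $h$ and $h'$ be the dual Coxeter numbers of the simple factors of $\g_\C$ and $\h_\C$, and let $j$ be the Dynkin index of $\h$. Put $d=\dim\p$ and $d'=\dim\ph$. We regard $S^2\p$ as the space of symmetric endomorphisms of $\p$. For an orthonormal basis $\{Z_i\}$ of $\kk$, define
\[
T(A)=-\sum_i\ad Z_i\circ A\circ\ad Z_i\qquad(A\in S^2\p).
\]
The Casimir element $C$ of $\kk$ acts on $\p$ by $h$. Hence $T=h-C/2$ on $S^2\p$, and the trace of $T$ is $-hd/2$. On the Cartan square, $T$ equals $-\|\beta\|^2$, where $\beta$ is the highest weight of $\p_\C$. For $Y\in\p$ we have $(T(P)Y,Y)=\sum_i\|[Y_i,Y]\|^2$. So $T(P)=\sum(\ad Y_i)^2$, and therefore
\begin{equation}\label{einstein}
T(P)\text{ acts on }\ph\text{ as the scalar }h'/j .
\end{equation}

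\subsection{The algebras outside the list \eqref{quat}}
For these ten algebras, $S^2\p_\C$ is the sum of $\C$, the Cartan square, and one more irreducible module. The eigenvalue $c$ of $T$ on the latter follows from the trace of $T$; see Appendix \ref{app}. Let $P_2$ be the component of $P$ in the Cartan square. The traceless part of $P$ has squared norm $d'(1-d'/d)$. Computing $\tr(T(P)P)$ by \eqref{einstein}, we get
\[
c+(h-c)\frac{d'}d-\frac{h'}j=\frac{c+\|\beta\|^2}{d'}\,\|P_2\|^2 .
\]
So the pair is discrete if and only if
\begin{equation}\label{dioph}
\frac{h'}j=c+(h-c)\frac{d'}d .
\end{equation}
In that case $M_\h$ is the whole complement of the Cartan square, since $P$ is not a scalar. Hence $\N_\h=\Vm$.

Let $\g$ be complex. For complex $\h$ we have $j=1$ by Lemma \ref{cx}, and $d'=\dim_\C\h$. The solutions of \eqref{dioph} with $\rank\h\le\rank\g$ are
\[
\f{sl}(3,\C)\subset\g_2^\C,\qquad \f{so}(8,\C),\ \f{so}(9,\C)\subset\f f_4^\C,\qquad \f f_4^\C\subset\f e_6^\C .
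\]
They have trivial centralizers. Lemma \ref{cx} (2) now adds $\f f_{4(-20)}$ and $\f{so}(8,1)$ in $\f f_4^\C$, and $\f e_{6(-26)}$ in $\f e_6^\C$.

Let $\g$ be $\f e_{6(6)}$, $\f e_{7(7)}$, $\f e_{8(8)}$, $\f e_{6(-26)}$ or $\f f_{4(-20)}$. Comparing ranks and dimensions gives $h'\le10$, $13$, $18$, $10$, $7$ respectively. Every non-compact simple algebra has $d'\ge h'$. If $j\ge2$, then \eqref{dioph} would give $h'\ge11$, $14$, $20$, $13$, $11$ respectively. So $j=1$. The solutions are read off in Appendix \ref{app}. They are the entries of Table \ref{tE}, together with $\f{so}(7,4)$ for $\f e_{6(6)}$ and $\f{so}(10,4)$ for $\f e_{7(7)}$. These last two do not embed, because $\f{so}(7)\oplus\f{so}(4)\not\subset\f{sp}(4)$ and $\f{so}(10)\not\subset\f{su}(8)$.

All the remaining solutions occur with index one. The algebra $\f{su}(8,1)$ was constructed in Section \ref{sec:class}. The others are ideals of symmetric subalgebras \cite{Ber}, or come from the inclusions
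\[
\f{su}(5,1),\ \f{so}^*(10)\subset\f{so}^*(12),\qquad \f f_{4(-20)}\subset\f e_{6(-14)}\subset\f e_{7(-5)}.
\]

\subsection{The algebras in the list \eqref{quat}}
We have the irreducible decomposition
\[
S^2\p_\C=\C\ \oplus\ \textstyle\bigwedge^2_0V\ \oplus\ (\f m_\C\otimes S^2\C^2)\ \oplus\ (\text{Cartan square}).
\]
Let $I_1,I_2,I_3\in\f{sp}(1)$ act on $\p$ as the quaternion units. The pair is discrete if and only if
\[
P=A+R,\qquad R=\sum_iM_iI_i,
\]
where $A$ commutes with $\f{sp}(1)$ and $M_i\in\f m$.

The case $R=0$ is that of a quaternionic $\h$. Then $M_\h=\bigwedge^2V$, so $\N_\h$ is defined by $\rank x\le1$. Suppose that $R\neq0$. The module $S^2V$ is the sum of $\f m_\C$ and the Cartan square of $V$. So the third summand above vanishes at $x\colon\C^2\to V$ exactly when
\begin{equation}\label{lines}
x(\C^2)\text{ lies in the cone of highest weight vectors of }V .
\end{equation}
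Thus $\N_\h$ is defined by \eqref{lines} if $A$ is a scalar, and $\N_\h=\Vm$ otherwise. It remains to find all $\h$ with $R\ne0$.

For $\g=\g_{2(2)}$, the candidates for $\h$ are $\f{sl}(2,\R)$, $\f{su}(2,1)$ and $\f{sl}(3,\R)$. The algebra $\f{sl}(2,\C)$ does not embed, since two commuting copies of $\f{sl}_2$ have different indices. For $\f{sl}(2,\R)$, the form $Q_\h$ is a product of two linear forms, so it does not vanish on $\Vm$. The algebra $\f{su}(2,1)$ contains $\f{sp}(1)$ and is quaternionic. For $\f{sl}(3,\R)$, the algebra $\kh$ has index $4=3+1$, so it is diagonal in $\kk$. Then $\p$ has components of spin $2$ and $1$ under $\kh$, and $P$ is an affine function of the Casimir element of $\kh$. So $P$ has the required form. Here \eqref{lines} defines $\Vm$, because the twisted cubic contains no line.

For the other four algebras put $a=1,2,4,8$, in the order of \eqref{quat}. Then $h=3a+6$, and $\f m$ is $\f{sp}(3)$, $\f{su}(6)$, $\f{so}(12)$ or $\f e_7$. The module $V$ has Dynkin index $a+4$ and highest weight $\varpi=\varpi_3$, $\varpi_3$, $\varpi_6$ or $\varpi_7$, in Bourbaki's numbering. We write $\omega_i$ for the fundamental coweights of $\f m$.

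\begin{lem}\label{cow}
Up to conjugacy, the non-zero elements $Z\in\sqrt{-1}\,\f m$ whose eigenvalues on $V$ lie in $\{0,\pm1\}$ are the following:
\begin{itemize}
\item the highest coroot;
\item $\omega_2$, $\omega_4$, $2\omega_1$, $2\omega_5$ for $\f m=\f{su}(6)$;
\item $\omega_5$, $2\omega_1$ for $\f m=\f{so}(12)$.
\end{itemize}
\end{lem}

\begin{proof}
Take $Z$ dominant. It is integral, since roots are differences of weights of $V$, and the condition is $\varpi(Z)=1$. The numbers $\varpi(\omega_i)$ in the four cases are
\[
(1,2,\tfrac32),\quad(\tfrac12,1,\tfrac32,1,\tfrac12),\quad(\tfrac12,1,\tfrac32,2,1,\tfrac32),\quad(1,\tfrac32,2,3,\tfrac52,2,\tfrac32).\qedhere
\]
\end{proof}

The Casimir eigenvalues on $\bigwedge_0^2V$ and $\f m_\C\otimes S^2\C^2$ are $2h-4$ and $4a+8$. So $T$ acts on them by $2$ and $a+2$, and $T(P)-2P-aR$ is a scalar. By \eqref{einstein}, $R$ and hence $A$ act on $\ph$ as scalars. Now $A$ is the average of $P$ over $Sp(1)$. Therefore $A=\alpha\Pi$, where $\Pi$ is the projection onto the quaternionic span of $\ph$, and $M_i=\Pi M_i\Pi$. The equation $P^2=P$ becomes
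\begin{equation}\label{idem}
-\sum_iM_i^2=\alpha(1-\alpha)\Pi,\qquad [M_1,M_2]=(1-2\alpha)M_3\quad\text{and cyclically.}
\end{equation}

\smallskip
\noindent\emph{Case 1: $\alpha=\frac12$.}
The $M_i$ commute with each other, and so with $P$. The connected group $K_H$ fixes $R$. It therefore normalizes the span of the $M_i$, which is abelian, and hence centralizes it. The commutant of $K_H$ on $\ph$ is $\R$ or $\C$, and the $M_i$ are skew. So they are proportional. After conjugation by $Sp(1)$ we have $M_2=M_3=0$. Put $Z=2\sqrt{-1}\,M_1$ and $\zeta=-\sqrt{-1}\,I_1$. Then $Z$ is as in Lemma \ref{cow}, and $P=\frac12(Z^2+Z\zeta)$. In other words,
\begin{equation}\label{emb}
(\ph)_\C\text{ is the sum of the eigenspaces of }Z+\zeta\text{ in }\p_\C\text{ for the eigenvalues }\pm2 .
\end{equation}

Conversely, let $Z$ be as in Lemma \ref{cow}. Since $\pm2$ are the extreme eigenvalues on $\p_\C$, \eqref{emb} defines a Lie triple system, and its projection $P$ has the required form. The resulting $\h$ is of Hermitian type. Its isotropy module $(\ph)_+$ is the $1$-eigenspace of $Z$ on $V$, under the centralizer of $Z$. This identifies $\h$ as follows.
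\begin{itemize}
\item The highest coroot gives $\C^{a+4}$, and $\h=\f{so}(a+4,2)$.
\item For $\f{su}(6)$, the elements $\omega_2,\omega_4$ give $\C^4$ and $\f{su}(4,1)$. The elements $2\omega_1,2\omega_5$ give $\bigwedge^2\C^5$ and $\f{so}^*(10)$.
\item For $\f{so}(12)$, the element $\omega_5$ gives $\C^6$ and $\f{su}(6,1)$. The element $2\omega_1$ gives a half-spin module of $\f{so}(10)$, and $\f e_{6(-14)}$.
\end{itemize}
The operator $A=Z^2/2$ is a scalar exactly for $\f{so}^*(10)$ and $\f e_{6(-14)}$.

\smallskip
\noindent\emph{Case 2: $\alpha\ne\frac12$.}
By \eqref{idem}, the elements $L_i=M_i/(1-2\alpha)$ span a subalgebra $\f l\simeq\f{su}(2)$ of $\f m$. Under $\f l$, the module $V$ is the sum of a trivial module and $n$ copies of the module of some spin $s>0$. The elements $D_i=L_i+I_i/2$ span a diagonal subalgebra $\f d\simeq\f{su}(2)$. The space $\ph$ is one of the two eigenspaces of $\sum L_iI_i$ in $\Pi\p$. So it is the $\f d$-isotypic component of spin $t=s\pm\frac12$ there.

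If $t=0$, then $s=\frac12$. The coroot of $\f l$ occurs in Lemma \ref{cow} and lies in the coroot lattice. So it is the highest coroot, or it is $2\omega_1$ for $\f m=\f{so}(12)$. Conversely, in these cases the fixed space $\p^{\f d}$ is a Lie triple system whose projection has the required form. The centralizer of $\f l$ in $\f m$ acts on it through the vector module of $\f{so}(a+4)$, or the spin module of $\f{so}(9)$. Hence $\h=\f{so}(a+4,1)$ or $\h=\f f_{4(-20)}$. Only in the latter case is $A$ a scalar.

Let $t>0$. The operators $PL_iP$ and $PI_iP/2$ are non-zero multiples of $D_iP$. By the Clebsch--Gordan rule, their ratio is $2s$ if $t=s+\frac12$, and $-(2s+2)$ if $t=s-\frac12$. An element $Z\in\kk$ is orthogonal to $\kh=[\ph,\ph]$ if and only if $PZP=0$. Moreover $\kh$ lies in the stabilizer of $R$, which is $\f d\oplus\f z_{\f m}(\f l)$. Let $j_{\f l}>0$ be the Dynkin index of $\f l$. Then $L_i-j_{\f l}I_i/2$ is orthogonal to this stabilizer, and so to $\kh$. It follows that
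\[
t=s+\tfrac12,\qquad j_{\f l}=2s .
\]
For $s=\frac12$, the algebra $\f l$ belongs to a long root. Then $\Pi\p$ generates $\f{so}(a+4,4)$, and $\h$ is the standard subalgebra $\f{so}(a+4,3)$, whose projection does have the required form.

Suppose finally that $s\ge1$. Computing the index of $V$ as an $\f l$-module gives $n\binom{2s+2}3=2s(a+4)$. Since $d'=n(2s+2)$, this means
\[
d'(2s+1)=6(a+4)\ge30 .
\]
On the other hand, $\kh$ is normalized by $\f d$ and is not orthogonal to $\f{sp}(1)$. So it contains $\f d$ as an ideal, and this ideal acts on $\ph$ with spin $t\ge\frac32$. By Cartan's classification, $\h=\g_{2(2)}$ or $\h=\f{sl}(3,\R)$. Then $d'(2s+1)$ is $24$ or $20$, a contradiction. This completes the proof of Theorem \ref{main}.

\appendix
\section{Numerical Data}\label{app}

Below, $d_1$ is the dimension of the middle component of $S^2\p_\C$ and $d_2$ that of the Cartan square. The number $c$ is determined by $h+cd_1-\|\beta\|^2d_2=-hd/2$.

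\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|cccccc|c}
$\g$&$d$&$d_1$&$d_2$&$h$&$\|\beta\|^2$&$c$&right side of \eqref{dioph}\\\hline
$\f e_{6(6)}$&42&308&594&12&2&3&$3+3d'/14$\\
$\f e_{7(7)}$&70&720&1764&18&2&4&$4+d'/5$\\
$\f e_{8(8)}$&128&1820&6435&30&2&6&$6+3d'/16$\\
$\f e_{6(-26)}$&26&26&324&12&1&6&$6+3d'/13$\\
$\f f_{4(-20)}$&16&9&126&9&1&5&$5+d'/4$\\
$\g_2^\C$&14&27&77&4&1&$5/3$&$5/3+d'/6$\\
$\f f_4^\C$&52&324&1053&9&1&$5/2$&$5/2+d'/8$\\
$\f e_6^\C$&78&650&2430&12&1&3&$3+3d'/26$\\
$\f e_7^\C$&133&1539&7371&18&1&4&$4+2d'/19$\\
$\f e_8^\C$&248&3875&27000&30&1&6&$6+3d'/31$
\end{tabular}
\end{center}

For the first five rows, the solutions $(h',d')$ with $j=1$ and $h'$ in the allowed range are as follows.
\begin{align*}
\f e_{6(6)}&:\ (6,14),\ (9,28); &
\f e_{7(7)}&:\ (h',5h'-20),\ 5\le h'\le13;\\
\f e_{8(8)}&:\ (9,16),\ (12,32),\ (15,48),\ (18,64); &
\f e_{6(-26)}&:\ (9,13);\\
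\f f_{4(-20)}&:\ (6,4),\ (7,8).
\end{align*}
No complex simple $\h$ with $2\rank_\C\h\le\rank\g_\C$ has these invariants. For the real forms of simple algebras of rank at most $8$, the values of $d'$ are as follows \cite[Chapter X]{Hel}.

\begin{center}
\small
\begin{tabular}{c|l}
$h'$&type: values of $d'$\\\hline
5&$A_4$: 8, 12, 14;\quad $B_3$: 6, 10, 12;\quad $C_4$: 12, 16, 20\\
6&$A_5$: 10, 14, 16, 18, 20;\quad $D_4$: 7, 12, 15, 16;\quad $C_5$: 16, 24, 30\\
7&$A_6$: 12, 20, 24, 27;\quad $B_4$: 8, 14, 18, 20;\quad $C_6$: 20, 32, 36, 42\\
8&$A_7$: 14, 24, 27, 30, 32, 35;\quad $D_5$: 9, 16, 20, 21, 24, 25;\quad $C_7$: 24, 40, 48, 56\\
9&$A_8$: 16, 28, 36, 40, 44;\quad $B_5$: 10, 18, 24, 28, 30;\quad $C_8$: $\ge28$;\quad $F_4$: 16, 28\\
10&$D_6$: 11, 20, 27, 30, 32, 35, 36\\
11&$B_6$: 12, 22, 30, 36, 40, 42\\
12&$D_7$: 13, 24, 33, 40, 42, 45, 48, 49;\quad $E_6$: 26, 32, 40, 42\\
13&$B_7$: 14, 26, 36, 44, 50, 54, 56\\
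15&$B_8$: 16, 30, 42, 52, 60, 66, 70, 72\\
18&$E_7$: 54, 64, 70
\end{tabular}
\end{center}

\newpage
In the tables below, ``$\h$ on $U$'' means that the natural module of $\g$ is the sum of $U$ and a trivial $\h$-module. The modules written for orthogonal algebras in this way are spin or half-spin modules. Subalgebras of classical algebras given without a module are embedded in the standard way.

\begin{table}[H]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l}
\hline
$\g$&$\h$\\\hline
$\f{sp}(n,\R)$&$\f{sp}(k,\C)$ on $\C^{2k}$;\quad $\f{sp}(k,l)$ on $\HH^{k+l}$;\\
&$\f{so}(6,1)$ on $\HH^4$;\quad $\f{so}(10,1)$ on $\R^{32}$\\
$\f{su}(p,q)$&$\f{sp}(k,l)$ on $\C^{2k+2l}$;\quad $\f{so}(6,1)$ on $\C^8$\\
$\f{so}^*(2n)$&$\f{so}(6,1)$ on $\HH^4$\\
$\f{so}(n,2)$&$\f{so}(n,1)$\\
$\f e_{6(-14)}$&$\f f_{4(-20)}$;\quad $\f{so}(8,1)\subset\f{so}(8,2)$\\
$\f e_{7(-25)}$&$\f{so}(10,1)\subset\f{so}(10,2)$\\\hline
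\end{tabular}
\medskip
\caption{non-holomorphic discrete pairs with $\g$ of Hermitian type}\label{tH}
\end{table}

\begin{table}[H]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
\hline
$\p'$ is $K$-conjugate to the $\p$-part of&condition on $x=x_++x_-$\\\hline
$\g$&$(x_+,x_-)=0$\\\hline
$\f{su}(p,k)\subset\f{su}(p,q)$, $k<q$&$x_-x_+=0$ on $\C^q$\\
$\f{su}(k,q)\subset\f{su}(p,q)$, $k<p$&$x_+x_-=0$ on $\C^p$\\\hline
$\f{su}(n,1)\subset\f{so}(2n,2)$;\quad $\f{so}(8,2)\subset\f e_{6(-14)}$;&$[x_+,x_-]=0$\\
$\f{su}(n-1,1),\ \f{so}^*(2n-2)\subset\f{so}^*(2n)$&\\\hline
none of the above&$x_+=0$ or $x_-=0$\\\hline
\end{tabular}
\medskip
\caption{the set $\mathcal Z(\p')$ for a non-zero $J$-stable subspace $\p'\subset\p$}\label{tZ}
\end{table}

\begin{table}[H]
\centering\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l}
\hline
$\g$&$\h$&condition on $x$\\\hline
$\f{sl}(n,\R)$, $n\ge5$&$\f{sl}(\frac n2,\C)$, $\f{sp}(\frac n2,\R)$, $\f{sl}(\frac n4,\HH)$, $\f{sp}(\frac n4,\C)$&$x\in\Vm$\\
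$\f{sl}(16,\R)$&$\f{so}(9,1)$ on $\R^{16}$&$x\in\Vm$\\\hline
$\f{sl}(2n,\C)$, $n\ge2$&$\f{sp}(n,\C)$, $\f{su}^*(2n)$&$x\in\Vm$\\\hline
$\f{sp}(p,q)$&$\f{sp}(p,l)$, $l<q$ (or with $p,q$ exchanged)&$x(\C^{2q})\subset\C^{2p}$ isotropic\\
&$\f{sp}(k,l)$, $k<p$, $l<q$&$x\in\Vm$\\\hline
$\f{sp}(n,\C)$, $n\ge2$&$\f{sp}(k,\C)$, $k<n$;\quad $\f{sp}(k,l)$, $k+l\le n$&$x\in\Vm$\\\hline
$\f{so}(p,q)$, $p,q\ge3$&$\f{so}(p,k)$, $\f{su}(\frac p2,k)$, $\f{sp}(\frac p4,k)$&\eqref{socond}\\
&$\g_{2(2)}$ on $\R^{3,4}$ or $\R^{4,3}$ \ ($p=3$ or $4$)&\eqref{socond}\\
&$\f{so}(4,3)$ on $\R^{4,4}$ \ ($p=4$)&\eqref{socond}\\
&$\f{so}(8,1)$ on $\R^{8,8}$ \ ($p=8$)&\eqref{socond}\\\hline
$\f{so}(n,\C)$, $n\ge7$&$\f{so}(n-1,\C)$, $\f{so}(n-1,1)$&$x^2=0$\\
$\f{so}(7,\C)$&$\g_2^\C$ on $\C^7$&$\rank x\le2$\\
$\f{so}(8,\C)$&$\g_2^\C$ on $\C^7$&$x\in\Vm$\\
$\f{so}(9,\C)$&$\f{so}(7,\C)$ on $\C^8$;\quad $\f{so}(7,1)$ on $\C^8$&$x\in\Vm$\\\hline
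\end{tabular}
\medskip
\caption{discrete pairs with $\g$ classical, not of Hermitian type}\label{tC}
\end{table}

\begin{table}[H]
\centering\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l}
\hline
$\g$&$\h$&embedding&condition on $x$\\\hline
$\g_2^\C$&$\f{sl}(3,\C)$&any&$x\in\Vm$\\
$\f f_4^\C$&$\f{so}(8,\C)$, $\f{so}(9,\C)$, $\f{so}(8,1)$, $\f f_{4(-20)}$&any&$x\in\Vm$\\
$\f e_6^\C$&$\f f_4^\C$, $\f e_{6(-26)}$&any&$x\in\Vm$\\\hline
$\f f_{4(-20)}$&$\f{so}(8,1)$&index one&$x\in\Vm$\\
$\f e_{6(6)}$&$\f{su}^*(6)$, $\f f_{4(4)}$&index one&$x\in\Vm$\\
$\f e_{7(7)}$&$\f{su}(5,1)$, $\f{so}^*(10)$, $\f{so}^*(12)$, $\f e_{6(2)}$&index one&$x\in\Vm$\\
$\f e_{8(8)}$&$\f{su}(8,1)$, $\f f_{4(-20)}$, $\f e_{6(-14)}$, $\f e_{7(-5)}$&index one&$x\in\Vm$\\\hline
$\g_{2(2)}$&$\f{sl}(3,\R)$&any&$x\in\Vm$\\
$\f f_{4(4)}$&$\f{so}(5,k)$, $k=1,2,3$&in $\f{so}(5,4)$&$x\in\Vm$\\
$\f e_{6(2)}$&$\f{so}(6,k)$, $k=1,2,3$&in $\f{so}(6,4)$&$x\in\Vm$\\
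&$\f{su}(4,1)$&\eqref{emb}, $Z=\omega_2$&$x\in\Vm$\\
&$\f{so}^*(10)$&\eqref{emb}, $Z=2\omega_1$&\eqref{lines}\\
$\f e_{7(-5)}$&$\f{so}(8,k)$, $k=1,2,3$&in $\f{so}(8,4)$&$x\in\Vm$\\
&$\f{su}(6,1)$&\eqref{emb}, $Z=\omega_5$&$x\in\Vm$\\
&$\f e_{6(-14)}$&\eqref{emb}, $Z=2\omega_1$&\eqref{lines}\\
&$\f f_{4(-20)}$&$\ph=\p^{\f d}$, $\f l=\f{so}(3)$&\eqref{lines}\\
$\f e_{8(-24)}$&$\f{so}(12,k)$, $k=1,2,3$&in $\f{so}(12,4)$&$x\in\Vm$\\\hline
\end{tabular}
\medskip
\caption{non-quaternionic discrete pairs with $\g$ exceptional, not of Hermitian type. Here $\f{so}(a+4,k)$ is standard in the ideal $\f{so}(a+4,4)$ of a symmetric subalgebra, and $\f{so}(3)$ is standard in $\f m=\f{so}(12)$.}\label{tE}
\end{table}

\begin{thebibliography}{99}
\bibitem{Ber} M. Berger, \emph{Les espaces sym\'etriques non compacts}, Ann. Sci. \'Ecole Norm. Sup. 74 (1957), 85--177.
\bibitem{BK} R. Brylinski, B. Kostant, \emph{Nilpotent orbits, normality, and Hamiltonian group actions}, J. Amer. Math. Soc. 7 (1994), 269--298.
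\bibitem{CM} D. Collingwood, W. McGovern, ``Nilpotent Orbits in Semisimple Lie Algebras'', Van Nostrand Reinhold, 1993.
\bibitem{DGV} M. Duflo, E. Galina, J. Vargas, \emph{Square integrable representations of reductive Lie groups with admissible restriction to $SL_2(\R)$}, J. Lie Theory 27 (2017), 1033--1056.
\bibitem{Dyn} E. B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Amer. Math. Soc. Transl. (2) 6 (1957), 111--244.
\bibitem{FK} J. Faraut, A. Kor\'anyi, ``Analysis on Symmetric Cones'', Oxford Univ. Press, 1994.
\bibitem{FJLS} B. Fu, D. Juteau, P. Levy, E. Sommers, \emph{Local geometry of special pieces of nilpotent orbits}, arXiv:2308.07398.
\bibitem{GW} B. Gross, N. Wallach, \emph{Restriction of small discrete series representations to symmetric subgroups}, Proc. Sympos. Pure Math. 68 (2000), 255--272.
\bibitem{He} H. He, \emph{A criterion for discrete branching laws for Klein four symmetric pairs and its application to $E_{6(-14)}$}, arXiv:1910.14457.
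\bibitem{Hel} S. Helgason, ``Differential Geometry, Lie Groups, and Symmetric Spaces'', Academic Press, 1978.
\bibitem{Iha} S. Ihara, \emph{Holomorphic imbeddings of symmetric domains}, J. Math. Soc. Japan 19 (1967), 261--302.
\bibitem{KN} G. Kempf, L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.
\bibitem{Kit} M. Kitagawa, \emph{Criteria for discrete decomposability and admissibility in the branching problem}, arXiv:2609.06458.
\bibitem{kob94} T. Kobayashi, \emph{Discrete decomposability of the restriction of $A_{\f q}(\lambda)$ with respect to reductive subgroups and its applications}, Invent. Math. 117 (1994), 181--205.
\bibitem{kob98} T. Kobayashi, \emph{Discrete decomposability of the restriction of $A_{\f q}(\lambda)$ with respect to reductive subgroups III}, Invent. Math. 131 (1998), 229--256.
\bibitem{KO1} T. Kobayashi, Y. Oshima, \emph{Classification of discretely decomposable $A_{\f q}(\lambda)$ with respect to reductive symmetric pairs}, Adv. Math. 231 (2012), 2013--2047.
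\bibitem{KO2} T. Kobayashi, Y. Oshima, \emph{Classification of symmetric pairs with discretely decomposable restrictions of $(\g,K)$-modules}, J. Reine Angew. Math. 703 (2015), 201--223.
\bibitem{Kra} L. Kramer, \emph{Two-transitive Lie groups}, J. Reine Angew. Math. 563 (2003), 83--113.
\bibitem{Lic} W. Lichtenstein, \emph{A system of quadrics describing the orbit of the highest weight vector}, Proc. Amer. Math. Soc. 84 (1982), 605--608.
\bibitem{Pan} D. Panyushev, \emph{Projections of nilpotent orbits in a simple Lie algebra and shared orbits}, arXiv:2410.09876.
\bibitem{Sat} I. Satake, ``Algebraic Structures of Symmetric Domains'', Princeton Univ. Press, 1980.
\bibitem{Tas} H. Tasaki, \emph{Quaternionic submanifolds in quaternionic symmetric spaces}, T\^ohoku Math. J. 38 (1986), 513--538.
\bibitem{Vog} D. Vogan, \emph{The unitary dual of $G_2$}, Invent. Math. 116 (1994), 677--791.
\end{thebibliography}

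\end{document}
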